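\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\swapnumbers
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{point}[prop]{}
\newtheorem{defn}[prop]{Definition}

\newcommand{\St}{\operatorname{St}}
\newcommand{\hocolim}{\operatorname{hocolim}}

\begin{document}

\title{Homotopical decompositions of simplicial complexes via a single relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cover $X\cup Y$ of the vertices of a simplicial complex $K$ determines a subcomplex $K_X\cup K_Y$. Chach\'olski, Jin, Scolamiero and Tombari proved that the homotopy fibers of its inclusion into $K$ lie in every closed collection containing certain obstruction complexes. We give a short proof of this theorem in its full generality. The inclusion is replaced by the projection of one explicit relation, each slice of which is either a cone or equal to an obstruction complex. The proof uses only the definition of a closed collection and textbook facts about simplicial sets.
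\end{abstract}

\maketitle

\section{Introduction}
The Mayer--Vietoris sequence computes the homology of a complex from that of two pieces, provided every simplex lies in one of the pieces. In Topological Data Analysis one usually divides the data points, that is, the vertices. Some simplices then cross from one piece to the other, and one needs to know what is lost by discarding them.

Let $K$ be a simplicial complex, $X\cup Y=K_0$ a cover of its vertices, and $A:=X\cap Y$. Discarding the crossing simplices leaves the union $K_X\cup K_Y$ of the restrictions of $K$ to $X$ and to $Y$. For Vietoris--Rips complexes of metric gluings, Adamaszek et al.~\cite{A} used simplicial collapses to give conditions under which the homotopy type does not change; see~\cite{LS} for recent applications to groups. The general result is due to Chach\'olski, Jin, Scolamiero and Tombari~\cite[Theorem 7.5]{CJST}. It concerns the obstruction complexes
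\[\St(\sigma,A):=\{\mu\subset A\ |\ \mu\neq\emptyset\text{ and }\sigma\cup\mu\in K\}\]
of the simplices $\sigma$ that meet both $X$ and $Y$ but not $A$. If these complexes belong to a closed collection (see~\ref{closed}), then so do the homotopy fibers of $K_X\cup K_Y\subset K$. For instance, contractible obstruction complexes make this inclusion a weak equivalence, and $n$-connected ones make its homotopy fibers $n$-connected. The aim of this article is to give a simpler proof of this statement, which is Theorem~\ref{main} below.

The proof in~\cite{CJST}, the only one we know of for arbitrary closed collections, factors the inclusion through an intermediate poset. It analyses the over-categories of the first factor and the under-categories of the second, and applies to each factor the cellular version of Quillen's Theorem~A from~\cite[Theorem 9.1]{C}. We instead thicken the diagonal of $K_X\cup K_Y$ to a relation $R$ between $K$ and $K_X\cup K_Y$ (Definition~\ref{relation}). One formula deforms $R$ back onto the diagonal, and the slices of $R$ over the simplices of $K$ can be read off from its definition. A single estimate of homotopy fibers then finishes the argument. That estimate has a short direct proof, which we include, so no result of~\cite{CJST} or~\cite{C} is assumed.

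What is new here is the relation $R$; the general tools are known. Downward closed relations between posets and their slices appear in Quillen's work~\cite[Section 1]{Q}. The estimate (Proposition~\ref{fibers}) is a special case of the theorem of Chach\'olski just mentioned. We prove it by pulling a decomposition back to a contractible space, a method that goes back to Puppe~\cite{P} and was developed for closed collections by Dror Farjoun~\cite{DF} and Chach\'olski~\cite{C}. The terminology for complexes, and the familiar contraction in~\ref{central}, follow~\cite{CJST}.

\section{Small categories and simplicial sets}
In this section we fix our conventions and prove the estimate of homotopy fibers. Homotopical terms applied to small categories, in particular to posets, refer to their nerves $N(-)$. Contractible means weakly equivalent to a point.

\begin{point}\label{facts}
We use the following standard facts, for which see~\cite{BK,GJ}.
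\begin{enumerate}
\item A natural transformation induces a homotopy. Thus order preserving maps $f\leq g$ are homotopic, and a category with an initial object is contractible.
\item For every vertex $b$ of a simplicial set $B$, there is a Kan fibration $E\to B$ with $E$ contractible and $b$ in its image. The homotopy fiber of a map $T\to B$ over $b$ is $E\times_BT$. Precomposing $T\to B$ with a weak equivalence does not change its weak homotopy type.
\item A map of bisimplicial sets that is a weak equivalence in each fixed degree of one of the variables induces a weak equivalence of diagonals.
\item For a diagram $G$ of simplicial sets indexed by $I$, $\hocolim_IG$ is the diagonal of
\[(k,m)\longmapsto\coprod_{e_0\to\cdots\to e_k\text{ in }I}G(e_0)_m.\]
If all values of $G$ are contractible, it is weakly equivalent to $N(I)$, by~(3). If $I$ is the poset $\mathbf N$, it is weakly equivalent to the colimit of $G$.
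\end{enumerate}
\end{point}

\begin{point}\label{closed}
A collection $\mathcal C$ of simplicial sets is {\bf closed} if it has a non-empty member and is closed under weak equivalences and under homotopy colimits indexed by small contractible categories. Such a collection contains all contractible simplicial sets. Indeed, if $B$ is a non-empty member and $c\colon B\to B$ is a constant map, then the homotopy colimit of $B\xrightarrow{c}B\xrightarrow{c}\cdots$ is contractible and lies in $\mathcal C$.
\end{point}

\begin{point}
Let $E$ be a simplicial set. Its {\bf category of simplices} has the maps $e\colon\Delta[n]\to E$ as objects and the commutative triangles over $E$ as morphisms. A map $\pi\colon F\to E$ determines a diagram $e\mapsto F_e:=\Delta[n]\times_EF$ indexed by this category. The following decomposition is well known.
\end{point}

\begin{prop}\label{decomposition}
Let $\pi\colon F\to E$ be a map and $I$ the category of simplices of $E$. Then the natural map $\hocolim_IF_e\to F$ is a weak equivalence, and $N(I)$ is weakly equivalent to $E$.
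\end{prop}
\begin{proof}
An $m$-simplex of $F_e$ is an element $x$ of $F_m$ together with a morphism $\pi(x)\to e$ in $I$. For fixed $m$, the bisimplicial set in~\ref{facts}.(4) is therefore $\coprod_{x\in F_m}N(\pi(x)\!\downarrow\! I)$, where $\pi(x)\!\downarrow\! I$ is the category of objects under $\pi(x)$. Each of these categories has an initial object, so the projection to the discrete set $F_m$ is a weak equivalence. The first claim follows from~\ref{facts}.(3). For the second, take $\pi=\mathrm{id}$, in which case every $F_e=\Delta[n]$ is contractible.
\end{proof}

\begin{prop}\label{fibers}
Let $J$ and $M$ be posets and $R$ a downward closed subposet of $J\times M$. Assume that, for every $j$ in $J$, the {\bf slice} $R_j:=\{u\in M\ |\ (j,u)\in R\}$ belongs to a closed collection $\mathcal C$. Then the homotopy fibers of the projection $R\to J$ belong to $\mathcal C$.
\end{prop}
\begin{proof}
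Let $E\to N(J)$ be a Kan fibration with $E$ contractible, and consider the homotopy fiber $F:=E\times_{N(J)}N(R)$ with its projection to $E$. By Proposition~\ref{decomposition}, $F$ is weakly equivalent to the homotopy colimit of the $F_e$ over a contractible category. It remains to show that each $F_e$ is in $\mathcal C$.

Let $j_0\leq\cdots\leq j_n$ be the image in $N(J)$ of $e\colon\Delta[n]\to E$. The nerve preserves pull-backs, so $F_e=\Delta[n]\times_{N(J)}N(R)$ is the nerve of the poset
\[\{(i,u)\in[n]\times M\ |\ (j_i,u)\in R\}.\]
Since $R$ is downward closed, $(i,u)\mapsto(0,u)$ retracts this poset onto $\{0\}\times R_{j_0}$. As $(0,u)\leq(i,u)$, the retraction is a homotopy equivalence. Hence $F_e$ is in $\mathcal C$.
\end{proof}

\section{Simplicial complexes and posets}
\begin{point}
A {\bf simplicial complex} $K$ is a set of finite non-empty sets that is closed under passing to non-empty subsets. It may be infinite, and of infinite dimension. We write $K_0$ for its set of vertices and $K_X:=\{\sigma\in K\ |\ \sigma\subset X\}$ for its restriction to $X$. We regard $K$ as a poset under inclusion. The nerve of this poset is the barycentric subdivision, so it has the homotopy type of $K$.
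\end{point}

\begin{point}\label{central}
A simplex $\rho$ of $K$ is {\bf central} if $\mu\cup\rho$ is in $K$ for all $\mu$ in $K$. In this case $K$ is a cone, and the inclusions $\mu\subset\mu\cup\rho\supset\rho$ contract it, by~\ref{facts}.(1).
\end{point}

\section{Push-out decompositions}
\begin{point}[\bf Starting input]\label{input}
{\em Fix a simplicial complex $K$ and sets $X$, $Y$ with $X\cup Y=K_0$. Put $A:=X\cap Y$ and $L:=K_X\cup K_Y$.}
\end{point}

The subcomplex $L$ is the homotopy push-out of $K_X\hookleftarrow K_A\hookrightarrow K_Y$. We compare it with $K$ through the following relation.

\begin{defn}\label{relation}
Let $R$ be the subposet of $K\times L$ given by
\[R:=\{(\tau,\mu)\ |\ \tau\cup\mu\in L\}\ \cup\ \{(\tau,\mu)\ |\ \tau\cup\mu\in K\text{ and }\mu\subset A\}.\]
Let $p\colon R\to K$ be the projection and $s\colon L\to R$ the diagonal $s(\mu):=(\mu,\mu)$.
\end{defn}

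Both conditions survive when $\tau$ and $\mu$ are made smaller, so $R$ is downward closed. The composition $ps$ is the inclusion $L\subset K$.

\begin{thm}[{\cite[Theorem 7.5]{CJST}}]\label{main}
Notation as in~\ref{input}. Let $\mathcal C$ be a closed collection that contains $\St(\sigma,A)$ for every simplex $\sigma$ of $K$ with $\sigma\cap X\neq\emptyset$, $\sigma\cap Y\neq\emptyset$ and $\sigma\cap A=\emptyset$. Then $\mathcal C$ contains the homotopy fibers of $K_X\cup K_Y\subset K$.
\end{thm}
\begin{proof}
Whether $(\tau,\mu)$ is in $R$ depends only on $\tau\cup\mu$ and $\mu$. We therefore have inequalities between order preserving self-maps of $R$:
\[(\tau,\mu)\ \leq\ (\tau\cup\mu,\mu)\ \geq\ (\mu,\mu).\]
They show that $s$ is a homotopy equivalence with inverse $(\tau,\mu)\mapsto\mu$. Thus $L\subset K$ has the same homotopy fibers as $p$. By Proposition~\ref{fibers}, it is enough to check that every slice $R_\tau$ is in $\mathcal C$. Recall from~\ref{closed} that $\mathcal C$ contains all cones.

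Assume $\tau$ is in $L$. A subset of $X$, or of $Y$, remains one when elements of $A$ are added to it. So the second condition in~\ref{relation} implies the first, and $R_\tau=\{\mu\in L\ |\ \tau\cup\mu\in L\}$. This complex has the central simplex $\tau$.

Assume $\tau$ is not in $L$. Then the first condition in~\ref{relation} never holds and, since $K_A\subset L$, we get $R_\tau=\St(\tau,A)$. If $\tau\cap A\neq\emptyset$, then $\tau\cap A$ is a central simplex of this complex. If $\tau\cap A=\emptyset$, then $R_\tau$ is in $\mathcal C$ by hypothesis, because $\tau$ lies in neither $X$ nor $Y$ and hence meets both.
\end{proof}

\begin{point}
The proof used only two properties of the subcomplex $L$: it contains $K_A$, and any simplex of $K$ obtained by adding elements of $A$ to a simplex of $L$ is again in $L$. For every $L$ with these properties, the homotopy fibers of $L\subset K$ thus lie in each closed collection containing $\St(\sigma,A)$ for all $\sigma$ in $K\setminus L$ disjoint from $A$. This applies to $L=\bigcup_iK_{X_i}$ and $A=\bigcap_iX_i$ for a cover of $K_0$ by any non-empty family of subsets $X_i$.
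\end{point}

\section{Two triangles}
We end by listing the slices in an example from~\cite[Section 10]{CJST}. Let $K$ have maximal simplices $\{x,y,a\}$ and $\{x,y,b\}$, and put $X=\{x,a,b\}$ and $Y=\{y,a,b\}$. Then $L$ is a cycle of length four, and the slice over a simplex of $L$ is its star in this cycle. The remaining slices are
\[R_{\{x,y,a\}}=\{\{a\}\},\qquad R_{\{x,y\}}=\{\{a\},\{b\}\},\qquad R_{\{x,y,b\}}=\{\{b\}\}.\]
The only one that is not a cone is the obstruction complex $\St(\{x,y\},A)=S^0$. As $K$ is contractible, the homotopy fiber of $L\subset K$ is a circle. It is the homotopy push-out of these three slices.

\begin{thebibliography}{9}

\bibitem{A}
M.~Adamaszek, H.~Adams, E.~Gasparovic, M.~Gommel, E.~Purvine, R.~Sazdanovic, B.~Wang, Y.~Wang, L.~Ziegelmeier,
\emph{On homotopy types of Vietoris--Rips complexes of metric gluings},
J. Appl. Comput. Topol. 4 (2020); arXiv:1712.06224.

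\bibitem{BK}
A.~K.~Bousfield, D.~M.~Kan,
\emph{Homotopy limits, completions and localizations},
Lecture Notes in Math. 304, Springer, 1972.

\bibitem{C}
W.~Chach\'olski,
\emph{Closed classes},
in: Algebraic topology: new trends in localization and periodicity, Progr. Math. 136, Birkh\"auser, 1996, 95--118.

\bibitem{CJST}
W.~Chach\'olski, A.~Jin, M.~Scolamiero, F.~Tombari,
\emph{Homotopical decompositions of simplicial and Vietoris Rips complexes},
J. Appl. Comput. Topol. 5 (2021), 215--248. Numbering refers to arXiv:2002.03409.

\bibitem{DF}
E.~Dror Farjoun,
\emph{Cellular spaces, null spaces and homotopy localization},
Lecture Notes in Math. 1622, Springer, 1996.

\bibitem{GJ}
P.~G.~Goerss, J.~F.~Jardine,
\emph{Simplicial homotopy theory},
Progr. Math. 174, Birkh\"auser, 1999.

\bibitem{LS}
K.~Li, L.~J.~S\'anchez Salda\~na,
\emph{Contractible Rips complexes of groups via metric gluings},
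arXiv:2608.24279 (2026).

\bibitem{P}
V.~Puppe,
\emph{A remark on ``homotopy fibrations''},
Manuscripta Math. 12 (1974), 113--120.

\bibitem{Q}
D.~Quillen,
\emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group},
Adv. Math. 28 (1978), 101--128.

\end{thebibliography}

\end{document}
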